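\documentclass{article}
\usepackage{mathtools,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Oo}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\sS}{\mathcal S}
\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\newcommand{\Nt}{\tilde N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Loc}{(\mathrm{Loc})}

\title{Carleson perturbations of the parabolic Regularity problem\\ on open sets with Ahlfors regular boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that solvability of the parabolic Regularity problem with data in $\dot L^p_{1,1/2}$ survives small and large Carleson perturbations on cylinders $\Oo\times\R$, where $\Oo$ is an open set with Ahlfors regular boundary. No Harnack chain, corkscrew or rectifiability condition is assumed, and the supremum in the Carleson condition is replaced by an integral average. We identify the exponents for which the perturbed problem is solvable and give a lower bound of optimal order for their range.
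\end{abstract}

\tableofcontents

\section{Introduction}

Perturbation theory asks how far the coefficients of an operator can be changed before a boundary value problem stops being solvable. For the elliptic Dirichlet problem, Dahlberg \cite{Da} and Fefferman, Kenig and Pipher \cite{FKP} found the answer in a Carleson condition on the difference of the coefficients. A small Carleson norm preserves the exponent of solvability, and a finite one preserves solvability for some exponent. Kenig and Pipher \cite{KP} obtained both statements for the Regularity problem, and Dai, Feneuil and Mayboroda \cite{DFM} carried them to uniform domains. Without Harnack chains, Cao, Hidalgo-Palencia and Martell \cite{CHM} proved stability of a corona decomposition for elliptic measure, a property weaker than solvability.

Parabolic Dirichlet perturbations were treated in \cite{Ny,HL}. For the parabolic Regularity problem the reference result is due to Ulmer \cite{U}, and it is an ingredient of \cite{DLP}. It gives the small and the large perturbation theorem on cylinders with Lipschitz base. For uniform bases, \cite{U} proves the small version under an extra assumption on the perturbed operator and leaves the rest open. Related results are the implication from the Regularity problem to the adjoint Dirichlet problem \cite{DD}, and the extrapolation theorems of Dindo\v s and Nystr\"om \cite{DN}, which Dindo\v s \cite{Di} extended to time-varying graph domains. All of these use Harnack chains.

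We consider operators $L_i=\partial_t-\Div(A_i(X,t)\nabla\cdot)$, $i=0,1$, on $\Omega=\Oo\times\R$. The matrices are real, measurable and possibly nonsymmetric, with $A_i\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A_i|\le\lambda^{-1}$. Let $\delta$ be the distance to the boundary and $Q_Z$ the parabolic ball of radius $\delta(Z)/2$ around $Z$. We measure the perturbation by
\begin{equation}\label{mu}
d\mu=\Big(\fint_{Q_Z}|A_0-A_1|^r\Big)^{2/r}\frac{dZ}{\delta(Z)},
\end{equation}
where $r=r(n,\lambda)<\infty$ is fixed in Section \ref{s:prop}. The condition in \cite{U} is the stronger one with $r=\infty$.

\begin{thm}\label{main}
Let $\Oo\subset\R^n$, $n\ge2$, be an open set with Ahlfors regular boundary, such that $\Oo$ is bounded or $\partial\Oo$ is unbounded. Suppose that $\|\mu\|_\C<\infty$ and that $(R)^{L_0}_{q_0}$ is solvable for some $1<q_0<\infty$. There are $\eps_0,C_0>0$, depending only on $n,\lambda,q_0$, the Ahlfors constant and the constant in $(R)^{L_0}_{q_0}$, with the following properties.
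\begin{itemize}
\item[(S)] If $\|\mu\|_\C\le\eps_0$, then $(R)^{L_1}_{q_0}$ is solvable.
\item[(L)] $(R)^{L_1}_q$ is solvable for all $1<q\le1+\exp(-C_0(1+\|\mu\|_\C))$.
\item[(E)] For each $1<q<\infty$, $(R)^{L_1}_q$ is solvable if and only if $(D)^{L_1^*}_{q'}$ is.
\end{itemize}
\end{thm}

The exponential in (L) cannot be improved, even for the heat operator.

\begin{thm}\label{sharp}
Let $\Oo=\R^n_+$ and $A_0=\mathrm{Id}$. There is $c>0$ such that for every large $M$ there is a symmetric, time-independent $A_1$ with $|A_1-\mathrm{Id}|\le\frac12$ and $\|\mu\|_\C\le M$, even with $r=\infty$, for which $(R)^{L_1}_q$ fails whenever $q\ge1+e^{-cM}$.
\end{thm}

We do not treat time-varying domains, and we do not determine the least admissible $r$.

\subsection{Working without connectivity}

The proofs in \cite{KP,U} move the pole of the Green's function and bound a square function of an adjoint solution. In our setting the first step is unavailable, and we argue as follows. A logarithmic change of unknown shows that a local boundary estimate survives the perturbation. Solvability for $L_0$ forces $\Oo$ to be covered efficiently by chord-arc subdomains. These two facts give a Carleson estimate for adjoint supersolutions, which replaces the square function bound.

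Several ideas are borrowed. Poisson problems are used as in Mourgoglou, Poggi and Tolsa \cite{MPT} and Gallegos, Mourgoglou and Tolsa \cite{GMT}. Testing the Regularity problem on random sums of Lipschitz functions is due to Gallegos \cite{Ga}, who obtained the weak-no-boxes condition for the Laplacian in this way. Our test functions are relatives of the width functions of \cite{ACP}, which also appear in Merlo's proof of the WALA conjecture \cite{Me}. The extrapolation follows the schemes of \cite{Sh,DN}. The example combines a weight in the style of Kahane \cite{Ka} with the method of \cite{CFK,FKP}.

\subsection{Plan of the article}

Section \ref{s:pre} contains definitions and standard estimates. Section \ref{s:struct} states six lemmas and deduces Theorem \ref{main}, and the following subsections prove the lemmas. Section \ref{s:sharp} proves Theorem \ref{sharp}.

\section{Notations and Preliminaries}\label{s:pre}

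\subsection{Basic definitions}

Put $E=\partial\Oo$, $D=\diam E$, $\sigma_E=\mathcal H^{n-1}|_E$ and $\sigma=\sigma_E\otimes dt$. Ahlfors regularity means that $\sigma_E(B(x,\rho))\approx\rho^{n-1}$ for $x\in E$ and $0<\rho<D$. The function $\delta(X)=\dist(X,E)$ is defined on all of $\R^n$, and $\delta\le D$ in $\Oo$. A \emph{chord-arc domain} has Ahlfors regular boundary, interior and exterior corkscrews, and Harnack chains.

Let $Q(Z,\rho)$ be the ball for the metric $d((X,t),(X',t'))=\max(|X-X'|,|t-t'|^{1/2})$. A \emph{boundary ball} is a ball $Q=Q(z,\rho)$ with $z\in\partial\Omega$, and we write $\Delta_Q=\Delta(z,\rho)=Q\cap\partial\Omega$. Since $\sigma(\Delta(z,\rho))\approx\rho^2\min(\rho,D)^{n-1}$, the measure $\sigma$ is doubling. We set $\|\mu\|_\C=\sup_Q\mu(Q\cap\Omega)/\sigma(\Delta_Q)$. The uncentered maximal operator on $\partial\Omega$ is $M$, and $M_pf=(M|f|^p)^{1/p}$. Norms $\|\cdot\|_p$ refer to $\sigma$. Functions on $\Omega$ are extended by zero. With $\Gamma(z)=\{Z\in\Omega:d(Z,z)<2\delta(Z)\}$ and $\sup\emptyset=0$, let
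\[
N(u)(z)=\sup_{\Gamma(z)}|u|,\qquad \Nt(F)(z)=\sup_{Z\in\Gamma(z)}\Big(\fint_{Q_Z}|F|^2\Big)^{1/2}.
\]

Partition $\Omega$ into parabolic Whitney cubes $I$ of side $\ell_I\approx\delta$ and volume $\ell_I^{n+2}$. Let $I^*=2I$ and $I^{**}=4I$. We take the cubes so small that $I^{**}\subset Q_Z$ for all $Z\in I$. Let $z_I$ be a boundary point nearest to $I$ and $\Delta_I=\Delta(z_I,\ell_I)$. The $\Delta_I$ of a given size have bounded overlap. For sequences indexed by the cubes define
\[
\sN a=\sup_I|a_I|1_{\Delta_I},\qquad \sT a=\sum_I|a_I|1_{\Delta_I},\qquad
\langle a,b\rangle=\sum_Ia_Ib_I\ell_I^{n+1},
\]
and $\|b\|_\C=\sup_\Delta\sigma(\Delta)^{-1}\sum_{\Delta_I\subset\Delta}|b_I|\ell_I^{n+1}$. Dilating the $\Delta_I$, or replacing each term by a sum over neighboring cubes, changes the $L^p$ norms of $\sN a$ and $\sT a$ by bounded factors. We therefore identify $\Nt(F)$ with $\sN([F]_I)$, where $[F]_I=(\fint_I|F|^2)^{1/2}$. We also put
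\[
N_\delta(u)=\sN\big(\ell_I^{-1}\sup\nolimits_I|u|\big),\qquad \eps_I=\Big(\fint_I|A_0-A_1|^r\Big)^{1/r}.
\]
By \eqref{mu}, $\|(\eps_I^2)\|_\C\lesssim\|\mu\|_\C$.

\begin{lemma}\label{tools}
\begin{itemize}
\item[(a)] $|\langle a,b\rangle|\lesssim\int\sN a\,\sT b\,d\sigma$ and $|\langle a,b\rangle|\lesssim\|\sN a\|_1\|b\|_\C$.
\item[(b)] For $1<p<\infty$, $\|\sN a\|_p\approx\sup\langle|a|,b\rangle$, taken over finitely supported $b\ge0$ with $\|\sT b\|_{p'}\le1$. For $p=1$ the constraint is $\|b\|_\C\le1$.
\item[(c)] If $O\subset\partial\Omega$ is open and of finite measure, there are boundary balls $Q_j$ with centers outside $O$ and $\sum\sigma(\Delta_{Q_j})\lesssim\sigma(O)$, such that every $I$ with $\Delta_I\subset O$ lies in some $Q_j$.
\item[(d)] Fix $\alpha>0$. Call $m\ge0$ a \emph{$p$-molecule} for $\Delta$ if $m\lesssim\sum_{i\ge0}2^{-i(n+1+\alpha)}m^i$, where $\supp m^i\subset2^i\Delta$ and $\fint_{2^i\Delta}|m^i|^p\le1$. If $m_j$ is a $p$-molecule for $\Delta_j$, $a_j\ge0$ and $1\le q<p$, then $\|\sum a_jm_j\|_q\lesssim\|\sum a_j1_{\Delta_j}\|_q$.
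\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Fubini's theorem and Carleson's lemma. For (b), as in \cite{HR}, take $a$ finitely supported and split $\{\sN a>0\}$ into disjoint sets $E_I\subset\Delta_I$ on which $\sN a=|a_I|$. Given $\varphi\ge0$, put $b_I=\ell_I^{-n-1}\int_{E_I}\varphi$. Then $\langle|a|,b\rangle=\int\varphi\,\sN a$ and $\int\psi\,\sT b\lesssim\int\varphi M\psi$. For $p=1$ take $\varphi=1$. For (c), apply Vitali's lemma to the balls $\Delta(y,\dist(y,\partial\Omega\setminus O))$, $y\in O$, and enlarge. For (d), use $\int m_j\varphi\lesssim\int_{\Delta_j}M_{p'}\varphi$ and the boundedness of $M_{p'}$ on $L^{q'}$.
\end{proof}

\subsection{Energy solutions and boundary value problems}

Let $L=\partial_t-\Div(A\nabla\cdot)$ and $L^*=-\partial_t-\Div(A^T\nabla\cdot)$. Suppose $H,F\in L^2(\Omega)$ vanish for $t$ near $-\infty$. Then $w=L^{-1}(H+\Div F)$ denotes the unique solution of $Lw=H+\Div F$ in $L^2_{loc}(\R;W^{1,2}_0(\Oo))\cap C(\R;L^2(\Oo))$ that vanishes for $t$ near $-\infty$. If $H=0$, then $\|\nabla w\|_{L^2(\Omega)}\lesssim\|F\|_{L^2(\Omega)}$. For $f\in\mathrm{Lip}_c(\R^{n+1})$, the solution with datum $f$ is $u_f=f-L^{-1}Lf$. It depends only on $f|_{\partial\Omega}$, and the maximum principle extends $f\mapsto u_f$ to continuous data through parabolic measure. Reversing time gives $(L^*)^{-1}$, the solutions $u_f^*$ and the adjoint parabolic measure $\omega^Y$.

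As in \cite{U}, let $\|f\|_{\dot L^p_{1,1/2}}=\inf\|g\|_p+\|D_t^{1/2}f\|_p$. The infimum runs over spatial Haj\l asz gradients $g$, which means that $|f(x,t)-f(y,t)|\le|x-y|(g(x,t)+g(y,t))$ almost everywhere.

\begin{defin}
The problem $(R)^L_p$ is solvable if $\|\Nt(\nabla u_f)\|_p\lesssim\|f\|_{\dot L^p_{1,1/2}}$ for all $f\in\mathrm{Lip}_c$. The problem $(D)^{L^*}_p$ is solvable if $\|N(u^*_f)\|_p\lesssim\|f\|_p$ for all $f\in\mathrm{Lip}_c$.
\end{defin}

On Lipschitz cylinders this agrees with \cite{U} by density. Mollification in time and Fatou's lemma extend $(R)_p^L$ to compactly supported data that are Lipschitz for $d$.

We express the half derivative through differences. Put
\[
o_f(x,t,\tau)=\frac1\tau\fint_{|s|<\tau^2}|f(x,t+s)-f(x,t)|\,ds,\qquad
\sS^\rho f=\Big(\int_0^\rho o_f^2\,\frac{d\tau}\tau\Big)^{1/2},
\]
and $\sS=\sS^\infty$. By Strichartz's theorem \cite{St}, $\|\sS f\|_p\approx\|D^{1/2}_tf\|_p$ for $1<p<\infty$. Let $\phi$ be supported in $\Delta=\Delta(z,\rho)$ with $|\phi|+\rho|\nabla\phi|+\rho^2|\partial_t\phi|\lesssim1$, and let $g$ be a spatial Haj\l asz gradient of $f$. Then
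\begin{equation}\label{product}
\|\phi f\|_{\dot L^p_{1,1/2}}\lesssim\big\|g+\sS^\rho f+\rho^{-1}|f|\big\|_{L^p(2\Delta)}.
\end{equation}
Indeed, $C(g+|f|/\rho)1_\Delta$ is a gradient of $\phi f$. For $\tau\le\rho$ we have $o_{\phi f}\lesssim(o_f+\tau\rho^{-2}|f|)1_{2\Delta}$. For $\tau>\rho$, $\tau o_{\phi f}$ is bounded by twice the maximal function of $\phi f$ in time.

\subsection{Properties of solutions and the Green's function}\label{s:prop}

We use the following known facts and their adjoint versions.
\begin{itemize}
\item[(P1)] The interior Caccioppoli and Harnack inequalities hold. If $w\ge0$ and $Lw\le H$ in $I^*$, then $\sup_Iw\lesssim\fint_{I^*}w+\ell_I^2\sup_{I^*}|H|$. There is $p_*=p_*(n,\lambda)>2$ such that $Lu=H$ in $I^*$ implies $(\fint_I|\nabla u|^{p_*})^{1/p_*}\lesssim[\nabla u]_{I^*}+\ell_I\sup_{I^*}|H|$, see \cite{GS}. We fix $r=6p_*/(p_*-2)$.
\item[(P2)] If $B$ is a ball of radius $\rho$ centered on $E$ and $V\in W^{1,2}(\Oo\cap B)$ vanishes on $E\cap B$, then $\int_B|V|\lesssim\rho\int_B|\nabla V|$. This follows from the trace inequality of \cite{MZ}.
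\item[(P3)] There is $\alpha>0$ with the following property \cite{GH}. If $Q$ is a boundary ball of radius $\rho$, $Lu=0$ in $\Omega\cap2Q$ and $u=0$ on $2\Delta_Q$, then $|u|\lesssim(\delta/\rho)^\alpha\rho^{-n-2}\iint_{2Q}|u|$ in $Q$.
\item[(P4)] $L^{-1}$ has a kernel $G$ with $0\le G(Z,Y)\lesssim d(Z,Y)^{-n}$, see \cite{CDK}.
\item[(P5)] Let $\U$ be a bounded chord-arc domain, and mark the objects belonging to $\U\times\R$ with a prime. For $z=(x,t_0)\in\partial\U\times\R$, $\rho\le c\diam\U$ and a large fixed $\bar C$, let
\[
W(z,\rho)=\{(X,t)\in\U\times\R:|X-x|\le\bar C\rho,\ \delta'(X)\ge\rho,\ |t-t_0-\bar C\rho^2|\le\rho^2\}.
\]
If $d(Y,z)\ge C\rho$, then $\omega'^{\,Y}(\Delta'(z,\rho))\lesssim\rho^n\inf_{W(z,\rho)}G'(\cdot,Y)$. This is one half of the comparison principle, see \cite{FGS} and \cite[Lemma 2.8.19]{UT}.
\end{itemize}
For $u$ as in (P3), combining (P2) and (P3) gives
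\begin{equation}\label{supN}
\rho^{-1}\sup_Q|u|\lesssim\rho^{-n-2}\iint_{2Q}|\nabla u|\lesssim\fint_{C\Delta_Q}\Nt(\nabla u)\,d\sigma .
\end{equation}

Next let $\eta$ be a Lipschitz cutoff with $\eta(Z)=1$, and put $\eta_I=\sup_I(\ell_I|\nabla\eta|+\ell_I^2|\partial_t\eta|)$. Suppose that $Lu=0$ near $\Omega\cap\supp\eta$, and that $\eta u$ lies in the class used to define $L^{-1}$. Suppose also that $Lu=0$ in $I^*$ and $Z\notin I^*$ whenever $\eta_I\neq0$. Since $L(\eta u)=u\partial_t\eta-A\nabla u\cdot\nabla\eta-\Div(uA\nabla\eta)$, Caccioppoli's inequality for $u$ and $G(Z,\cdot)$ yields
\begin{equation}\label{cut}
|u(Z)|\lesssim\sum_I\eta_I\,\sup_{I^*}|u|\;\ell_I^{-2}\iint_{I^*}G(Z,\cdot).
\end{equation}
By (P3) and (P4), $G(Z,Y)\lesssim\delta(Y)^\alpha d(Z,Y)^{-n-\alpha}$. Suppose that $u=u_f$ or $u=L^{-1}H$, with $f$ or $H$ supported in $Q=Q(z,\rho)$. Then \eqref{cut}, with $\eta=0$ on $2Q$ and $\eta=1$ outside $3Q$, gives
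\begin{equation}\label{decay}
|u(Z)|\lesssim\big(\rho/d(Z,z)\big)^{n+\alpha}\sup|u|.
\end{equation}

\section{Proof of Theorem \ref{main}}

\subsection{Structure of the proof}\label{s:struct}

Information passes from $L_0$ to $L_1$ through the following estimate.

\begin{defin}
Let $1\le p<\infty$. We say that $L$ satisfies $\Loc_p$ with constant $K\ge1$ if
\[
\|N_\delta(u1_Q)\|_p\le K\sigma(\Delta_Q)^{1/p}\rho^{-1}\sup_{2Q}|u|
\]
for all boundary balls $Q$, of radius $\rho$, and all $u$ as in (P3).
\end{defin}

For finitely supported $h\ge0$ let $v_h=(L^*)^{-1}(\sum h_I\ell_I^{-2}1_I)$.

\begin{lemma}\label{loc}
\begin{itemize}
\item[(a)] $(R)^L_p$ implies $\Loc_p$.
\item[(b)] $\Loc_p$ with constant $K$ implies $\Loc_q$ for $1\le q\le p+(CK)^{-p}$, where $C$ does not depend on $K$.
\item[(c)] $\Loc_p$ is equivalent to the validity, for all $h$, of
\begin{equation}\label{PD}
\|\sN(\sup\nolimits_Iv_h)\|_{p'}\le K'\|\sT h\|_{p'}\quad(p>1),\qquad \sup v_h\le K'\|h\|_\C\quad(p=1).
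\end{equation}
Given \eqref{PD}, one can take $K=C(1+K')$.
\item[(d)] For $p>1$, $\Loc_p$ is equivalent to $(D)^{L^*}_{p'}$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{entropy}
If $L_0$ satisfies $\Loc_1$, then $L_1$ satisfies $\Loc_1$ with constant $\exp(C(1+\|\mu\|_\C))$.
\end{lemma}

Say that a family of subdomains $\U_j\subset\Oo$ \emph{serves} a point $X$ if for some $j$ we have $X\in\U_j$ and $\dist(X,\partial\U_j)\ge c\,\delta(X)$. We say that $\Oo$ has the \emph{covering property} if the following holds with uniform constants. For each ball $B$ of radius $\rho\le D$ centered on $E$, there are bounded chord-arc domains $\U_j\subset\Oo$ that serve all points of $\Oo\cap B$ and satisfy $\sum_j(\diam\U_j)^{n-1}\lesssim\rho^{n-1}$.

\begin{lemma}\label{geo}
If $(R)^L_p$ is solvable for some $L$ and $p>1$, then $\Oo$ has the covering property.
\end{lemma}

\begin{lemma}\label{cme}
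Assume the covering property and $\Loc_p$ for some $p>1$. Let $v=(L^*)^{-1}H$ with $H\ge0$ bounded and compactly supported. Then $\|1_{\{v\le\Lambda\}}|\nabla v|^2\delta\,dZ\|_\C\lesssim\Lambda^2$ for all $\Lambda>0$.
\end{lemma}

\begin{lemma}\label{comp}
Assume the covering property and $\Loc_q$, where $q>1$. If $w=L^{-1}\Div F$ and $[F]_I\le\eps_Ia_I$ for all $I$, then $\|\Nt(\nabla w)\|_q\lesssim\|\mu\|_\C^{1/2}\|\sN a\|_q$.
\end{lemma}

\begin{lemma}\label{extra}
Let $1<p,q<\infty$. Then $(R)^L_p$ and $\Loc_q$ together imply $(R)^L_q$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{loc} and \ref{geo}, $L_0$ satisfies $\Loc_q$ for $1\le q\le q_0$ and $\Oo$ has the covering property. Let $u_0,u_1$ be the solutions for $L_0,L_1$ with the same datum $f$. For a solution $u$ of any operator with ellipticity constant $\lambda$, H\"older's inequality and (P1) give
\begin{equation}\label{holder}
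[(A_1-A_0)\nabla u]_I\lesssim\eps_I[\nabla u]_{I^*}.
\end{equation}

(L) By Lemmas \ref{entropy} and \ref{loc}(b), $L_1$ satisfies $\Loc_q$ in the stated range. Enlarging $C_0$, we may assume that $q<q_0$. Since $u_1-u_0=L_1^{-1}\Div((A_1-A_0)\nabla u_0)$, Lemma \ref{comp} and \eqref{holder} show that $\|\Nt(\nabla u_1)\|_q\le C(\|\mu\|_\C)\|\Nt(\nabla u_0)\|_q$. Lemma \ref{extra} for $L_0$ bounds the right side by a multiple of $\|f\|_{\dot L^q_{1,1/2}}$.

(E) By (L), $L_1$ solves the Regularity problem for some exponent. By Lemmas \ref{extra} and \ref{loc}(a), $(R)_q^{L_1}$ is then equivalent to $\Loc_q$ for $L_1$. Now apply Lemma \ref{loc}(d).

(S) Enumerate the Whitney cubes. Let $A^k$ equal $A_1$ on the first $k$ of them and $A_0$ elsewhere, and let $u^k$ be the corresponding solution with datum $f$. Then $u^k-u_0=L_0^{-1}\Div((A^k-A_0)\nabla u^k)$. Lemma \ref{comp} for $L_0$ applies with a finitely supported $a$. It shows that $\|\Nt(\nabla u^k)\|_{q_0}$ is finite and that
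\[
\|\Nt(\nabla u^k)\|_{q_0}\le\|\Nt(\nabla u_0)\|_{q_0}+C\|\mu\|_\C^{1/2}\|\Nt(\nabla u^k)\|_{q_0}.
\]
For small $\eps_0$ the last term is absorbed. Finally, $\|\nabla(u^k-u_1)\|_{L^2(\Omega)}\lesssim\|(A^k-A_1)\nabla u_1\|_{L^2(\Omega)}\to0$, and Fatou's lemma finishes the proof.
\end{proof}

\subsection{The local estimate (Proof of Lemma \ref{loc})}

We often use the following covering argument. The part of a boundary ball of radius $\rho$ where $\delta<c\rho$ is covered by boundedly many boundary balls of radius $2c\rho$, and the rest meets boundedly many Whitney cubes. Hence the factor $2$ in $\Loc_p$ may be replaced by any other factor larger than $1$, at the cost of multiplying $K$ by a constant. By the same argument and (P4), $\Loc_p$ implies
\begin{equation}\label{gamma}
\|N_\delta(\gamma_Y)\|_p^p\lesssim\delta(Y)^{n+1},\qquad
\gamma_Y=\delta(Y)^{n+1}G(\cdot,Y)1_{\{c\delta(Y)\le d(\cdot,Y)\le C\delta(Y)\}},
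\end{equation}
for any fixed $c$ and $C$.

\medskip\noindent\emph{Part (a).}
Let $Q=Q(z,\rho)$. Take a cutoff $0\le\psi\le1$ that equals $1$ on $10Q\setminus\frac1{10}Q$ and vanishes on $\frac1{20}Q$ and outside $20Q$. We claim that $u_\psi(Z)\gtrsim1$ for $Z=(X,t)\in\Omega\cap\partial Q$. If $\delta(X)\le c_1\rho$ with $c_1$ small, then (P3) for $1-u_\psi$ gives $u_\psi(Z)\ge\frac12$. Otherwise, let $X'$ be the point with $\delta(X')=c_1\rho$ on a shortest segment from $X$ to $E$. For the same reason $u_\psi(X',t-4\rho^2)\ge\frac12$. Harnack's inequality in $B(X,\delta(X))\times\R$ proves the claim.

By the maximum principle, $u$ as in (P3) satisfies $|u|\lesssim u_\psi\sup_{2Q}|u|$ in $Q$. By \eqref{supN}, $N_\delta(u_\psi1_{cQ})\lesssim M(\Nt(\nabla u_\psi))$ for small $c$. By \eqref{product}, $\|\psi\|_{\dot L^p_{1,1/2}}\lesssim\rho^{-1}\sigma(\Delta_Q)^{1/p}$. So $(R)_p^L$ gives the estimate on $cQ$, which suffices.

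\medskip\noindent\emph{Part (b).}
For $q\le p$ use H\"older's inequality. For $q>p$ we follow Gehring's argument. Rescale so that $Q$ has radius $1$, and let $|u|\le1$ be a solution in $\Omega\cap4Q$ vanishing on $4\Delta_Q$. Let $\eta$ be $1$-Lipschitz for $d$ with $1_Q\le\eta\le1_{2Q}$. Put $w=\eta|u|$, $m=N_\delta(w)$ and $S(z,\rho)=\rho^{-1}\sup_{Q(z,\rho)}w$.

Let $Q'=Q(z,\rho)$ be a boundary ball. If $\rho\le\frac12$, then $w\le(\sup_{2Q'}\eta)|u|\le w+4\rho$ on $2Q'$. Therefore
\begin{equation}\label{g1}
\begin{gathered}
\|N_\delta(w1_{Q'})\|_p\le CK\sigma(\Delta_{Q'})^{1/p}(S(z,2\rho)+1),\\
w\le C(\delta/\rho)^\alpha\rho\,(S(z,2\rho)+1)\quad\text{on }Q'.
\end{gathered}
\end{equation}
For $\rho>\frac12$ we have $S\le2$, and the first inequality follows from $\|m\|_p\le CK\sigma(\Delta_Q)^{1/p}$.

Let $\Lambda\ge1$, $O=\{m>\Lambda\}$ and $O^*=\{M1_O>c_2\}$. Fix $z\notin O^*$. Given $c_3>0$, choose $c_2$ so small that $\Delta_I\not\subset O$ whenever $I$ meets $Q(z,\rho)$ and $\ell_I\ge c_3\rho$. On these cubes $w\le\Lambda\ell_I$. On the others we use \eqref{g1}. For small $c_3$ this gives $S(z,\rho)\le C\Lambda+\frac12S(z,2\rho)$, and so $S(z,\rho)\le C\Lambda$ for all $\rho$.

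Apply Lemma \ref{tools}(c) to $O^*$ and use \eqref{g1} on each $Q_j$. We obtain $\int_Om^p\le(CK\Lambda)^p\sigma(O)$. Thus $\Psi(\Lambda)=\int_\Lambda^\infty\tau^{p-1}\sigma(m>\tau)\,d\tau$ satisfies $\epsilon\Psi\le-\Lambda\Psi'$ with $\epsilon=(CK)^{-p}$. Hence $\Psi(\Lambda)\le\Psi(1)\Lambda^{-\epsilon}$ and $\int m^{p+\epsilon/2}\lesssim K^p\sigma(\Delta_Q)$. This is (b), after enlarging $C$.

\medskip\noindent\emph{Part (c).}
Let $g_I=L^{-1}(\ell_I^{-1}1_I)$ and $w_a=\sum a_Ig_I$ for $a\ge0$. We have $\langle a,(\fint_Iv_h)\rangle=\langle(\ell_I^{-1}\fint_Iw_a),h\rangle$. By Lemma \ref{tools}(a),(b) and (P1), \eqref{PD} is therefore equivalent to
\begin{equation}\label{PR}
\|N_\delta(w_a)\|_p\le K''\|\sT a\|_p,
\end{equation}
with $1+K''\approx1+K'$.

Assume $\Loc_p$, so that $\Loc_s$ holds for some $s>p$. By (P4), $g_I\lesssim\ell_I$. Apply $\Loc_s$ near $I$ and on dyadic annuli around $z_I$, using \eqref{decay}. This shows that $N_\delta(g_I)$ is an $s$-molecule for $\Delta_I$, and Lemma \ref{tools}(d) gives \eqref{PR}.

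Conversely, let $|u|\le\rho$ be a solution in $\Omega\cap CQ$ vanishing on $C\Delta_Q$. Use \eqref{cut} with $\eta=1$ on $3Q$ and $\supp\eta\subset6Q$. Here $\eta_I\lesssim\ell_I/\rho$, and $\sup_{I^*}|u|\lesssim\rho(\ell_I/\rho)^\alpha$ by (P3). Hence $|u|\lesssim w_a$ in $Q$, where $a_I=(\ell_I/\rho)^\alpha$ for $I\subset CQ$ and $a_I=0$ otherwise. Since $\sT a\lesssim1_{C\Delta_Q}$, \eqref{PR} implies $\Loc_p$.

\medskip\noindent\emph{Part (d).}
Let $\phi_I$ be a cutoff that equals $1$ on $Q(z_I,C\ell_I)$ and is supported in the doubled ball. For large $C$, (P3) gives $u^*_{\phi_I}\ge\frac12$ on $I$. Also $(L^*)^{-1}(\ell_I^{-2}1_I)\lesssim1$ by (P4). The maximum principle, applied for each $I$, gives
\begin{equation}\label{dom}
v_h\lesssim u^*_{\sum h_I\phi_I}.
\end{equation}
So $(D)^{L^*}_{p'}$ implies \eqref{PD}.

For the converse, apply the adjoint form of \eqref{cut} to $u_f^*$ with $\eta=\min(1,(\delta/\rho-1)_+)$. Where $\delta\ge C\rho$ we get $|u^*_f|\lesssim v_h$, with $h$ supported on $\{\ell_I\approx\rho\}$. By (P3), $h_I\le|f(z_I)|+o(1)$ uniformly as $\rho\to0$. By \eqref{dom}, the terms $o(1)$ contribute $o(1)$ to $v_h$. The remaining sequence has $\|\sT h\|_{p'}\lesssim\|f\|_{p'}+o(1)$. Apply \eqref{PD} and let $\rho\to0$ on any finite set of Whitney cubes. This gives $(D)^{L^*}_{p'}$.
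\qed

\subsection{A logarithmic estimate (Proof of Lemma \ref{entropy})}

Let $\|h\|_\C\le1$, $H=\sum h_J\ell_J^{-2}1_J$ and $v=(L_1^*)^{-1}H$. The number $m=\sup v$ is finite. Put
\[
V=\log\frac{m+1}{m+1-v}\ge0,\qquad\text{so that}\qquad L_1^*V\le H-\lambda|\nabla V|^2 .
\]
Fix $I$ and let $g=L_0^{-1}(\ell_I^{-1}1_I)$. This function is nonnegative and bounded, and $\|N_\delta(g)\|_1\lesssim\ell_I^{n+1}$ by \eqref{PR}. Test the equation for $g$ with $V$ and the inequality for $V$ with $g$. Steklov averaging justifies this, and the time derivatives cancel. We obtain
\begin{align*}
\ell_I^{n+1}\fint_IV&\le\iint gH-\lambda\iint g|\nabla V|^2+\iint|A_0-A_1||\nabla g||\nabla V|\\
&\le\iint gH+\frac1{4\lambda}\iint_{\{g>0\}}|A_0-A_1|^2\frac{|\nabla g|^2}{g}.
\end{align*}
By Lemma \ref{tools}(a), $\iint gH\lesssim\ell_I^{n+1}$.

For a Whitney cube $J$ put $m_J=\sup_{J^{**}}(g+\ell_J^2L_0g)$. Test $L_0g\ge0$ with $(g+\tau)^{-1/2}\zeta^2$, where $\zeta$ is a cutoff for $J$, and let $\tau\to0$. This gives $\fint_J|\nabla g|^2g^{-3/2}\lesssim m_J^{1/2}\ell_J^{-2}$. Since $6/r+2/p_*=1$, (P1) gives $\fint_J|A_0-A_1|^6|\nabla g|^2\lesssim\eps_J^6m_J^2\ell_J^{-2}$. H\"older's inequality with exponents $\frac32$ and $3$ yields
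\[
\iint_J|A_0-A_1|^2\frac{|\nabla g|^2}g\lesssim\eps_J^2\,\frac{m_J}{\ell_J}\,\ell_J^{n+1}.
\]
By Lemma \ref{tools}(a), the sum over $J$ is at most $C\|\mu\|_\C\|\sN(m_J/\ell_J)\|_1\lesssim\|\mu\|_\C\ell_I^{n+1}$.

Thus $\fint_IV\lesssim1+\|\mu\|_\C$ for every $I$. Since $L_1^*V\le H$, (P1) gives $\log(m+1)=\sup V\lesssim1+\|\mu\|_\C$. Lemma \ref{loc}(c) completes the proof.
\qed

\subsection{The geometry of the base (Proof of Lemma \ref{geo})}

Call a pair $(x,\rho)$ with $x\in E$ \emph{$c$-open} if $\Oo\cap B(x,\rho)$ contains a ball of radius $c\rho$. A set of pairs is a \emph{Carleson set} if the restriction of $d\sigma_E\,d\rho/\rho$ to it is a Carleson measure.

\medskip\noindent\emph{Step 1: accessible sets.}
We claim that for each $X\in\Oo$ there is a compact set $F_X\subset E\cap\overline B(X,C_1\delta(X))$ such that $\sigma_E(F_X)\gtrsim\delta(X)^{n-1}$ and $(x,\rho)$ is $c_1$-open for all $x\in F_X$ and $\rho\le\delta(X)$.

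Let $Y=(X,0)$, $\rho_0=\delta(X)$ and $\Delta_0=\partial\Omega\cap Q(Y,C_1\rho_0)$. By (P3), $\omega^Y(\Delta_0)\ge\frac12$ for large $C_1$. Put $m=\sN(\ell_I^{-1}\sup_{I^*}\gamma_Y)$. By Lemma \ref{loc}(a) and \eqref{gamma}, $\|Mm\|_p^p\lesssim\rho_0^{n+1}$. Let $z\in\Delta_0$ and $\rho\le c\rho_0$. Apply the adjoint form of \eqref{cut} to $u^*_\phi$, where $\phi$ is a cutoff for $Q(z,5\rho)$. This gives
\[
\rho_0^{n+1}\omega^Y(\Delta(z,5\rho))\lesssim\sum_{I\subset Q(z,C\rho)}\frac{\ell_I}\rho\int_{\Delta_I}m
\lesssim\frac{\ell(z,\rho)}\rho\int_{\Delta(z,\rho)}Mm,
\]
where $\ell(z,\rho)\lesssim\rho$ is the largest side length in the sum.

Vitali's lemma now has two consequences. First, $\rho_0^{n+1}\omega^Y\lesssim Mm\,\sigma$ on $\Delta_0$. Second, the set of $z\in\Delta_0$ with $\ell(z,\rho)<\kappa\rho$ for some $\rho\le c\rho_0$ has $\omega^Y$-measure $\lesssim\kappa$. For small $\kappa$ the rest of $\Delta_0$ has $\omega^Y$-measure at least $\frac14$. By H\"older's inequality its $\sigma$-measure is $\gtrsim\rho_0^{n+1}$. Let $F_X$ be the closure of its projection to $E$.

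\medskip\noindent\emph{Step 2: testing with random signs.}
For $f\in\mathrm{Lip}_c(\R^n)$ let $\mathcal E(f)=\inf\{\int_\Oo|\nabla U|^2:U-f\in W_0^{1,2}(\Oo)\}$. Let finitely many Lipschitz functions $f_j$ be supported in a ball of radius $\rho\le D$ centered on $E$, and let $\rho_j>0$. We claim that
\begin{equation}\label{cotype}
\sum_j|\nabla f_j|\lesssim1\ \text{ and }\ \sum_j\frac{f_j^2}{\rho_j^2}\lesssim k\qquad\text{imply}\qquad\sum_j\frac{\mathcal E(f_j)}{\rho_j}\lesssim\sqrt k\,\rho^{n-1}.
\end{equation}

For $F,\Phi\in\mathrm{Lip}_c(\R^{n+1})$ put $\mathcal B(F,\Phi)=\iint_\Omega A\nabla u_F\cdot\nabla\Phi-u_F\partial_t\Phi$. The value does not change when $\Phi$ is multiplied by $\min(1,(2-\delta/\tau)_+)$. Letting $\tau\to0$, we find
\[
|\mathcal B(F,\Phi)|\lesssim\int\Nt(\nabla u_F)|\Phi|\,d\sigma\lesssim\|F\|_{\dot L^p_{1,1/2}}\|\Phi\|_{p'}.
\]
Testing the equation with $u_F-F$ shows that $\mathcal B(F,F)\ge\lambda\iint_\Omega|\nabla u_F|^2$.

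Take $F_j=f_j(X)\chi(t/\rho^2)$ with a fixed bump function $\chi$, and let $\xi_j$ be independent random signs. Then
\[
\rho^2\sum_j\frac{\mathcal E(f_j)}{\rho_j}\lesssim\sum_j\frac{\mathcal B(F_j,F_j)}{\rho_j}
=\mathbb E\,\mathcal B\Big(\sum_j\xi_jF_j,\sum_j\frac{\xi_jF_j}{\rho_j}\Big).
\]
For every choice of signs, the first argument has norm $\lesssim\rho^{(n+1)/p}$ in $\dot L^p_{1,1/2}$. By Khintchine's inequality, the expected $L^{p'}$ norm of the second is $\lesssim\sqrt k\rho^{(n+1)/p'}$. This proves \eqref{cotype}.

\medskip\noindent\emph{Step 3: bad pairs form a Carleson set.}
Let $0<\beta<1$. Call $(x,\rho)$ \emph{$\beta$-bad} if it is $\beta$-open and $B(x,\rho)$ contains points $X_1,X_2$, not necessarily in $\Oo$, with the following properties. We have $\delta(X_i)\ge\beta\rho$, and there are unit vectors $e_i$, pointing from $X_i$ to a nearest point of $E$, with $|e_1\wedge e_2|\ge\beta$. We show that these pairs form a Carleson set. We may discard those with $\rho\ge c(\beta)D$.

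Let $k$ be a large integer, to be chosen depending on $\beta$, and put $\epsilon=1/k<\beta/4$. Splitting the pairs into finitely many classes, we may assume that $|e_i-\nu_i|\le\epsilon$ for fixed unit vectors with $|\nu_1\wedge\nu_2|\ge\beta/2$. By \cite{HK}, there are finitely many dyadic systems on $E$ such that every surface ball lies in a cube of comparable size from one of them. We normalize side lengths so that $\diam S\le\ell(S)$. Attach to each pair a cube $S\supset E\cap B(x,10C_1\rho)$ with $\ell(S)\approx\rho$. It suffices to prove
\begin{equation}\label{pack}
\sum_{S\in\mathcal F,\ S\subset R_0}\sigma_E(S)\lesssim_\beta\sigma_E(R_0),\qquad R_0\in\mathcal F,
\end{equation}
uniformly for finite families $\mathcal F$ of such cubes from one system.

Each $S\in\mathcal F$ has a point $X_S\in\Oo$ with $\delta(X_S)\approx_\beta\ell(S)$, such that the ball $B_S=B(X_S,3C_1\delta(X_S))$ satisfies $E\cap3B_S\subset S$. In particular, disjoint cubes have disjoint balls $B_S$.

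For $i=1,2$, the cube $S$ also contains a cube $P=P_i(S)$ with $\ell(P)\approx_{\beta,\epsilon}\ell(S)$ that carries a $1$-Lipschitz function $b_P\ge0$ such that
\begin{equation}\label{cap}
\begin{gathered}
b_P>0\text{ where }\dist(\cdot,P)\le\ell(P),\qquad b_P=0\text{ where }\dist(\cdot,P)\ge C\epsilon^{-2}\ell(P),\\
|\nabla b_P+\nu_i|\le10\epsilon\quad\text{a.e. on }\{b_P>0,\ \delta\le\ell(P)\}.
\end{gathered}
\end{equation}
To construct it, translate and dilate so that $X_i=0$ and $\delta(X_i)=1$. Let $P$ contain $e_i$, with $\ell(P)\approx\epsilon^2$ and $2\ell(P)<\epsilon^2$. Put $b_P(X)=(\frac12+\epsilon^2-|X-\frac12e_i|)_+$. If $b_P(X)>0$ and $\delta(X)\le\epsilon^2$, then $|X|\ge1-\epsilon^2$. The parallelogram law then gives
\[
|X-e_i|^2=2|X-\tfrac12e_i|^2+\tfrac12-|X|^2\le5\epsilon^2 .
\]
Hence $|\nabla b_P+e_i|\le9\epsilon$, and \eqref{cap} follows.

Let $\theta$ be small in terms of $\beta,\epsilon$, and let $\tau$ be small in terms of $\beta,\epsilon,\theta$. For $R\in\mathcal F$ let $\mathcal P_i(R)$ consist of the maximal cubes among those $P_i(S)$, $S\in\mathcal F$, that lie in $R$ and have side at most $\tau\ell(R)$. The \emph{successors} of $R$ are the maximal cubes of $\mathcal F$ that lie both in a cube of $\mathcal P_1(R)$ and in a cube of $\mathcal P_2(R)$. Starting from $R_0$ we obtain a tree. Let $\mathcal R$ be the union of its first $k$ generations.

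For $R\in\mathcal R$ take a cutoff $\phi_R$ supported in $B_R\cap\{\delta\le\theta\ell(R)\}$, equal to $1$ on $\frac23B_R\cap\{\delta\le\theta\ell(R)/2\}$, with $|\nabla\phi_R|\lesssim(\theta\ell(R))^{-1}$. Put $\rho_R=\epsilon\theta\ell(R)$ and
\[
h_{R,i}(X)=X\cdot\nu_i+\max_{P\in\mathcal P_i(R)}b_P(X),\qquad
f_R=\rho_R\phi_R\big(e^{\mathrm ih_{R,1}/\rho_R},e^{\mathrm ih_{R,2}/\rho_R}\big),
\]
where an empty maximum is $0$. We regard $f_R$ as $\R^4$-valued. Clearly $|\nabla f_R|\lesssim1$.

We claim that $|\nabla f_R|\lesssim\epsilon$ a.e. on $\supp\phi_{R'}$ for each descendant $R'$ of $R$. Let $X\in\supp\phi_{R'}$. A point of $E$ nearest to $X$ lies in $2B_{R'}$, hence in $R'$. So $b_{P'}(X)>0$ for the cube $P'\in\mathcal P_i(R)$ containing $R'$. Now let $P\in\mathcal P_i(R)$ be any cube with $b_P(X)>0$. If $\ell(P)<\delta(X)$, then $P$ lies within $C\epsilon^{-2}\theta\ell(R')$ of $X$. For small $\theta$ it then lies in $2B_{R'}$, hence strictly inside $P'$, contrary to maximality. Thus $\delta(X)\le\ell(P)$, and \eqref{cap} gives $|\nabla h_{R,i}|\le10\epsilon$ a.e. on $\supp\phi_{R'}$. The claim follows.

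The cubes $R\in\mathcal R$ with $X\in\supp\phi_R$ form a chain of length at most $k$. Consequently
\begin{equation}\label{sums}
\sum_{R\in\mathcal R}|\nabla f_R|\lesssim1+k\epsilon=2,\qquad\sum_{R\in\mathcal R}|f_R|^2/\rho_R^2\le2k .
\end{equation}

Next we prove that, with a constant independent of $k$,
\begin{equation}\label{energy}
\mathcal E(f_R)\ge c(\beta)\rho_R\,\ell(R)^{n-1}.
\end{equation}
There are at least $c(\beta)(\ell(R)/\rho_R)^{n-1}$ disjoint balls $B$ of radius $\rho_R$ centered on $F_{X_R}$, and $\phi_R=1$ on each. So it is enough to show that $\int_{\Oo\cap B}|\nabla U|^2\ge c(\beta)\rho_R^n$ for each competitor $U$. Rescale so that $\rho_R=1$. By Step 1, $\Oo\cap B$ contains a ball $B'$ of radius $c_1$. Let $\zeta\in\R^4$ be the mean of $U$ on $B'$.

Given a small $\kappa>0$, choose $\tau$ so that $|h_{R,i}-X\cdot\nu_i|\le\kappa$. The set $\{X\in B:|f_R-\zeta|<2\kappa\}$ then lies in two slabs of width $C\kappa$ with normals $\nu_1$ and $\nu_2$. Its volume is therefore $\lesssim\kappa^2/\beta$. Let $\psi(y)=\min(1,(2-|y-\zeta|/\kappa)_+)$ and $V=\psi(U)-\psi(f_R)\in W_0^{1,2}(\Oo)$. On $B'$ write $1=V+(1-\psi(U))+\psi(f_R)$. By (P2) for $V$ and Poincar\'e's inequality for $U$ on $B'$,
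\[
1\lesssim\kappa^{-1}\|\nabla U\|_{L^2(\Oo\cap B)}+\kappa/\beta .
\]
Taking $\kappa=c\beta$ proves \eqref{energy}.

Apply \eqref{cotype} to the components of the $f_R$. By \eqref{sums} and \eqref{energy}, $\sum_{R\in\mathcal R}\sigma_E(R)\le C(\beta)\sqrt k\,\sigma_E(R_0)$. The measures of the generations decrease. So for $k=k(\beta)$ large, the $k$-th generation covers at most half of $R_0$. The same holds with any tree cube in place of $R_0$. By iteration, the whole tree has total measure at most $2k\sigma_E(R_0)$.

Finally, assign each $S$ in \eqref{pack} to the smallest tree cube $R$ containing it. If $\ell(S)\le\tau\ell(R)$, then for some $i$ the cube $S$ lies in no cube of $\mathcal P_i(R)$. The cube of $\mathcal P_i(R)$ containing $P_i(S)$ then lies in $S$ and has comparable size. Since the cubes of $\mathcal P_i(R)$ are disjoint, these $S$ have total measure $\lesssim_\beta\sigma_E(R)$. The cubes with $\ell(S)>\tau\ell(R)$ occupy boundedly many scales. This proves \eqref{pack}.

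\medskip\noindent\emph{Step 4: a uniformly rectifiable model.}
We use two results on an Ahlfors regular set $E^*\subset\R^n$.

The first is the BAUP criterion of David and Semmes \cite[Proposition II.3.18]{DS}. Call $(y,\rho)$ \emph{$\beta$-flat} if there is a union $\Pi$ of hyperplanes such that all points of $E^*\cap B(y,\rho)$ are within $\beta\rho$ of $\Pi$, and all points of $\Pi\cap B(y,\rho)$ are within $\beta\rho$ of $E^*$. If for each $\beta$ the remaining pairs form a Carleson set, then $E^*$ is uniformly rectifiable, quantitatively.

The second is that $\R^n\setminus E^*$ has the covering property whenever $E^*$ is uniformly rectifiable. This is the construction of Hofmann, Martell and Mayboroda \cite[Sections 2 and 3]{HMM}, which is purely geometric and valid for $n\ge2$. One takes the domains $\Omega^\pm_{\mathbf S}$ of their bilateral corona decomposition, restricted to the ball, together with the fattened Whitney cubes of the bad cubes.

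Fix $X\in\Oo$, $F=F_X$ and a large constant $C_2$. Cover $E\setminus F$ with bounded overlap by balls $B_j=B(x_j,\rho_j)$, where $x_j\in E$ and $\rho_j=\dist(x_j,F)/(10C_2)$. Put $E^*=F\cup\bigcup_j\partial B_j$. Neighboring balls have comparable radii and $\mathcal H^{n-1}(\partial B_j)\approx\sigma_E(B_j)$, so $E^*$ is Ahlfors regular. Let $\beta$ be small and $y\in E^*$. We distinguish three cases.
\begin{itemize}
\item Some $B_j$ meeting $B(y,2\rho)$ has $\beta\rho\le\rho_j\le\rho/\beta$. Each $B_j$ accounts for a set of such pairs of measure $\lesssim_\beta\sigma_E(B_j)$, so they form a Carleson set.
\item Some $B_j$ meeting $B(y,2\rho)$ has $\rho_j>\rho/\beta$. Then $E^*\cap B(y,2\rho)$ consists of pieces of spheres of radius $\gtrsim\rho/\beta$, and the pair is $C\beta$-flat.
\item All $B_j$ meeting $B(y,2\rho)$ have $\rho_j<\beta\rho$. Then $E$, $E^*$ and $F$ are within $C\beta\rho$ of each other in $B(y,2\rho)$, which forces $\rho\lesssim\delta(X)$. Take $x\in F$ with $|x-y|\le C\beta\rho$. By Step 1, $(x,2\rho)$ is $\beta$-open.
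\end{itemize}
In the last case, suppose first that $(x,2\rho)$ is $\beta$-bad. Then $(x',3\rho)$ is $\frac\beta2$-bad for all $x'\in E\cap B(x,\rho)$, so by Step 3 these $(y,\rho)$ form a Carleson set. If it is not $\beta$-bad, there is a unit vector $\nu$ such that $|\partial_e\max(\delta,2\beta\rho)|\le\beta$ a.e. in $B(x,2\rho)$ for all unit $e\perp\nu$. Hence $\delta\le6\beta\rho$ on $(x'+\nu^\perp)\cap B(x,2\rho)$ for every $x'\in E\cap B(x,2\rho)$, and $(y,\rho)$ is $C\beta$-flat. We conclude that $E^*$ is uniformly rectifiable.

Consider the points $Y\in\Oo$ with
\begin{equation}\label{cone}
\dist(Y,F_X)\le C_2\delta(Y)\le C_2^2\delta(X).
\end{equation}
They lie outside all $2B_j$, so $\dist(Y,E^*)\ge\delta(Y)/2$. A subdomain of $\R^n\setminus E^*$ containing such a point avoids $F$ and all $B_j$. It therefore avoids $E$ and lies in $\Oo$. By \cite{HMM}, the points \eqref{cone} are served by chord-arc domains $\U_j\subset\Oo$ with $\sum(\diam\U_j)^{n-1}\lesssim\delta(X)^{n-1}$.

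\medskip\noindent\emph{Step 5: assembling the families.}
Given $B$ of radius $\rho$, list the centers $X$ of the spatial Whitney cubes of $\Oo$ that meet $B$, by decreasing size of the cubes. Keep $X$ if $\overline B(X,C_1\delta(X))$ misses $F_{X'}$ for all $X'$ kept earlier. The sets $F_X$ of the kept points are disjoint and lie in $CB$, so $\sum\delta(X)^{n-1}\lesssim\rho^{n-1}$. If $C_2$ is large, every $Y\in\Oo\cap B$ satisfies \eqref{cone} for some kept $X$. The union of the families from Step 4 gives the covering property.
\qed

\subsection{A Carleson estimate for supersolutions (Proof of Lemma \ref{cme})}

We may take $\Lambda=1$. Put $V=v/(1+v)$. Then $0\le V\le1$, $L^*V\ge2\lambda|\nabla V|^2$, and $|\nabla v|\le4|\nabla V|$ on $\{v\le1\}$. Testing with a cutoff gives
\begin{equation}\label{single}
\iint_{Q(Z,\rho)}|\nabla V|^2\lesssim\rho^n\qquad\text{for }\rho\le\delta(Z)/2 .
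\end{equation}
Let $\U\subset\Oo$ be a chord-arc domain of diameter $\rho_0$, with the notation of (P5). By the covering property it suffices to show, for time intervals $J$ of length $\rho_0^2$, that
\begin{equation}\label{goal}
\iint_{(\U\cap\{\delta'\ge c\delta\})\times J}|\nabla V|^2\delta'\lesssim\rho_0^{n+1}.
\end{equation}

Take dyadic cubes $R$ on $\partial\U\times\R$ with $\Delta'(z_R,c\ell(R))\subset R\subset\Delta'(z_R,\ell(R))$ and $\ell(R)\le c\rho_0$. The regions $W_R=W(z_R,\ell(R))$ have bounded overlap. Call $R$ \emph{near} if $\dist(R,\partial\Omega)\le C_3\ell(R)$. For large $C_3$, the regions of the near cubes cover the domain in \eqref{goal}, except for a part where $\delta'\approx\rho_0$, which is controlled by \eqref{single}.

Fix $\tau>0$, and call $R$ \emph{active} if it is near and $\ell(R)\ge\tau$. Ancestors of active cubes are active. By \eqref{single}, the quantity
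\[
\Theta=\sup_{R_0}\frac1{\sigma'(R_0)}\sum_{R\subset R_0\text{ active}}\ell(R)\iint_{W_R}|\nabla V|^2
\]
is finite. We need a bound for it that is independent of $\tau$.

Let $R_0$ be active and $\ell_0=\ell(R_0)$. By (P3) in $\U\times\R$, there is $Y$ with $\delta'(Y)\approx d(Y,z_{R_0})\approx\ell_0$ such that $\omega=\omega'^{\,Y}$ satisfies $\omega(R_0)\ge\frac12$. Also $\delta(Y)\approx\ell_0$. Put $\gamma=\ell_0^{n+1}G'(\cdot,Y)$. The maximum principle gives $\iint\gamma|\nabla V|^2\lesssim\ell_0^{n+1}V(Y)\le\ell_0^{n+1}$. By (P5), for $R\subset R_0$ with $\ell(R)\le c_4\ell_0$,
\begin{equation}\label{cfms}
\ell_0^{n+1}\omega(R)\lesssim\sigma'(R)\inf_{W_R}\gamma/\ell(R).
\end{equation}

Let $\mathcal L$ be the partition of $R_0$ into the maximal cubes that are inactive or satisfy $\omega(R)<\frac14\sigma'(R)/\sigma'(R_0)$. For a cube strictly above $\mathcal L$ with $\ell(R)\le c_4\ell_0$, \eqref{cfms} gives $\ell(R)\lesssim\gamma$ on $W_R$. Using \eqref{single} for the larger cubes, we see that the cubes strictly above $\mathcal L$ contribute $\lesssim\ell_0^{n+1}$ to the sum defining $\Theta$.

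Let $\mathcal L_0$ be the set of inactive members of $\mathcal L$. The other members carry $\omega$-measure at most $\frac14$, so $\mathcal L_0$ carries at least $\frac14$. We claim that $\sum_{\mathcal L_0}\sigma'(R)\gtrsim\sigma'(R_0)$. We may assume that $\ell(R)\le c_4\ell_0$ for all $R\in\mathcal L_0$. Each such $R$ has a near parent, so $W_R$ meets a Whitney cube $I_R$ of $\Omega$ with $\ell_{I_R}\approx\ell(R)$. As the cubes $R$ are disjoint, the sequence $b_I=\#\{R\in\mathcal L_0:I_R=I\}$ has $\|b\|_\C\lesssim1$. Since $G'\le G$, we have $\gamma\lesssim\gamma_Y$ on $W_R$. By \eqref{cfms}, H\"older's inequality, Lemma \ref{tools}(a) and \eqref{gamma},
\[
\ell_0^{n+1}\lesssim\sum_{\mathcal L_0}\sigma'(R)\frac{\sup_{I_R}\gamma_Y}{\ell_{I_R}}
\lesssim\Big(\sum_{\mathcal L_0}\sigma'(R)\Big)^{1/p'}\ell_0^{(n+1)/p}.
\]
This proves the claim. The cubes of $\mathcal L_0$ have no active subcubes. Hence $\Theta\le C+(1-c)\Theta$, and \eqref{goal} follows as $\tau\to0$.
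\qed

\subsection{Bound on the difference of solutions (Proof of Lemma \ref{comp})}

In $I^*$, split $w$ into a null solution and a solution of $Lw'=\Div F$ with zero initial and lateral values. This gives $[\nabla w]_I\lesssim\ell_I^{-1}\fint_{I^*}|w|+[F]_{I^*}$. The last term is harmless because $\eps_I\lesssim\|\mu\|_\C^{1/2}$.

By Lemma \ref{tools}(b), it remains to bound $\sum h_I\ell_I^{-2}\iint_I|w|$ when $\|\sT h\|_{q'}\le1$. Splitting according to the sign of $w$, we need to bound $\iint wH$ for $0\le H\le\sum h_I\ell_I^{-2}1_I$. Let $v=(L^*)^{-1}H$ and $v^*=\sN(\sup_Iv)$. Then $0\le v\le v_h$, so $\|v^*\|_{q'}\lesssim1$ by \eqref{PD}. With $c_{I,k}=\ell_I[1_{\{2^{k-1}<v\le2^k\}}\nabla v]_I$ we have
\[
\Big|\iint wH\Big|=\Big|\iint F\cdot\nabla v\Big|\le\sum_{k\in\mathbb Z}\sum_Ia_I\,\eps_Ic_{I,k}\,\ell_I^{n+1}.
\]
By Lemma \ref{cme} and the Cauchy--Schwarz inequality, $\|(\eps_Ic_{I,k})_I\|_\C\lesssim2^k\|\mu\|_\C^{1/2}$. If $c_{I,k}\neq0$, then $\Delta_I\subset\{v^*>2^{k-1}\}$. So Lemma \ref{tools}(a) bounds the double sum by a multiple of
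\[
\|\mu\|_\C^{1/2}\sum_k2^k\int_{\{v^*>2^{k-1}\}}\sN a\lesssim\|\mu\|_\C^{1/2}\int v^*\,\sN a\lesssim\|\mu\|_\C^{1/2}\|\sN a\|_q .\qquad\qed
\]

\subsection{Change of exponent (Proof of Lemma \ref{extra})}

Let $f\in\mathrm{Lip}_c$. Choose a spatial Haj\l asz gradient $g$ that is nearly optimal in $L^q$. After truncating at the Lipschitz constant of $f$, we may take $g$ bounded. Put $f^*=M(g+\sS f)$, so that $f^*$ is bounded and $\|f^*\|_q\lesssim\|f\|_{\dot L^q_{1,1/2}}$. Surface balls are product sets, and $o_f\lesssim\sS f$. Hence $\fint_\Delta|f-\fint_\Delta f|\lesssim\rho\fint_\Delta(g+\sS f)$ for every $\Delta$ of radius $\rho$. Telescoping gives
\begin{equation}\label{haj}
|f(z)-f(z')|\lesssim d(z,z')(f^*(z)+f^*(z')).
\end{equation}

\medskip\noindent\emph{The case $q<p$.}
Let $O_k=\{Mf^*>2^k\}$ and $d_k=\dist(\cdot,\partial\Omega\setminus O_k)$. Take a Whitney covering of $O_k$ by balls $\Delta_{k,j}$ of radius $\rho_{k,j}$, with a subordinate smooth partition of unity $\phi_{k,j}$. Let $f_k$ be the corresponding Whitney extension of $f|_{\partial\Omega\setminus O_k}$. By \eqref{haj}, $f_k$ is $C2^k$-Lipschitz for $d$, and in $O_k$ we have
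\[
|\partial_tf_k|\lesssim2^k/d_k,\qquad|b|\lesssim d_k(f^*+2^k),\qquad\text{where }b=f-f_k .
\]
We claim that for every $\Delta$ of radius $\rho$,
\begin{equation}\label{bmo}
\fint_\Delta(\sS^\rho f_k)^p\lesssim2^{kp}.
\end{equation}

We first prove this with $1$ in place of $p$. For $\tau\le d_k(z)/2$ we have $o_{f_k}(z,\tau)\lesssim2^k\tau/d_k(z)$, so these scales contribute $\lesssim2^k$. If other scales occur, then $3\Delta\not\subset O_k$ and $\fint_{3\Delta}f^*\lesssim2^k$. For them we use
\[
o_{f_k}(z,\tau)\le o_f(z,\tau)+\frac{|b(z)|}\tau+e(z,\tau),\qquad e(x,t,\tau)=\tau^{-3}\int_{|s|<\tau^2}|b(x,t+s)|\,ds .
\]
The first two terms contribute $\lesssim f^*(z)+2^k$. Since $\tau^3e$ increases with $\tau$, the $L^2(d\tau/\tau)$ norm of $e$ on $(d_k(z)/2,\rho)$ is controlled by its $L^1(d\tau/\tau)$ norm on $(d_k(z)/2,2\rho)$. In this range $d_k(x,t+s)\le3\tau$. By Fubini's theorem, the integral of that norm over $\Delta$ is at most
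\[
C\int_{3\Delta\cap O_k}|b(z')|\int_{d_k(z')/3}^\infty\frac{d\tau}{\tau^2}\,d\sigma(z')\lesssim\int_{3\Delta}(f^*+2^k)\lesssim2^k\sigma(\Delta).
\]
This proves the version with exponent $1$.

Moreover $|o_{f_k}(z,\tau)-o_{f_k}(z',\tau)|\lesssim2^kd(z,z')/\tau$. So on a ball of radius $\rho'$, the part of $\sS^\rho f_k$ coming from $\tau>\rho'$ oscillates by $\lesssim2^k$. Hence $\|\sS^\rho f_k\|_{BMO}\lesssim2^k$, and the John--Nirenberg inequality gives \eqref{bmo}.

We have $f_k=f$ for large $k$ and $f_k=0$ for very negative $k$. Thus $f=\sum_{k,j}2^ka_{k,j}$, where $a_{k,j}=2^{-k}\phi_{k,j}(f_{k+1}-f_k)$. Here $|a_{k,j}|\lesssim\rho_{k,j}$, and $\|a_{k,j}\|_{\dot L^p_{1,1/2}}\lesssim\sigma(\Delta_{k,j})^{1/p}$ by \eqref{product} and \eqref{bmo}. Apply $(R)_p^L$ near $\Delta_{k,j}$. On the dyadic annuli around it, apply Caccioppoli's inequality, \eqref{decay} and $\Loc_p$, which holds by Lemma \ref{loc}(a). This shows that $\Nt(\nabla u_{a_{k,j}})$ is a $p$-molecule for $\Delta_{k,j}$. The series for $f$ converges boundedly, so the series of solutions converges together with its gradient in $L^2_{loc}$. By Lemma \ref{tools}(d),
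\[
\|\Nt(\nabla u_f)\|_q\lesssim\Big\|\sum_k2^k1_{O_k}\Big\|_q\lesssim\|f^*\|_q .
\]

\medskip\noindent\emph{The case $q>p$.}
By Lemma \ref{loc}(b), $\Loc_s$ holds for some $s>q$. Let $T=\Nt(\nabla u_f)\in L^p$. For $0<\kappa<1$ and $\Lambda>0$, apply Lemma \ref{tools}(c) to $O=\{MT>\Lambda\}\cup\{M_pf^*>\kappa\Lambda\}$. Fix one of the balls $Q_j=Q(z_j,\rho)$. Put $f'=\phi(f-f(z_j))$, where $\phi$ is a cutoff for $8Q_j$, and $u''=u_f-f(z_j)-u_{f'}$.

Since $z_j\notin O$, \eqref{product}, \eqref{haj} and $(R)_p^L$ give $\|\Nt(\nabla u_{f'})\|_p\lesssim\kappa\Lambda\sigma(\Delta_{Q_j})^{1/p}$. By \eqref{supN}, $\sup_{4Q_j}|u''|\lesssim\rho\Lambda$. Caccioppoli's inequality and $\Loc_s$ then give $\|\Nt(1_{Q_j}\nabla u'')\|_s\lesssim\Lambda\sigma(\Delta_{Q_j})^{1/s}$. Every cube with $[\nabla u_f]_I>\Lambda$ lies in some $Q_j$. Hence, for $a\ge1$,
\[
\sigma(T>a\Lambda)\lesssim(a^{-s}+\kappa^p)\,\sigma(O).
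\]
Integrate against $d\Phi(\Lambda)$, where $\Phi(\Lambda)=\min(\Lambda^q,k\Lambda^p)$. We have $\int\Phi(MT)\lesssim\int\Phi(T)<\infty$, with implicit constant independent of $k$. Therefore
\[
\int\Phi(T)\le Ca^q(a^{-s}+\kappa^p)\Big(\int\Phi(T)+\kappa^{-q}\|f^*\|_q^q\Big).
\]
Choose $a$ large and then $\kappa$ small, absorb the first term, and let $k\to\infty$.
\qed

\section{Sharpness of the exponent (Proof of Theorem \ref{sharp})}\label{s:sharp}

We work in the half-plane $\{(x,y):y>0\}$. Adding inactive variables gives the case $n>2$. Fix a small $\kappa>0$ and a large integer $k$. For a $4$-adic interval $J$, let $\xi_J$ equal $0,1,-1,0$ on its four quarters and $0$ elsewhere.

We select intervals in blocks of $k$ generations. The interval $[0,1)$ starts a block. A block consists of its starting interval and all subintervals from the next $k-1$ generations. Let $\Pi$ be the product of $1+\kappa\xi_J$ over the block. An interval lying $k$ generations below the start begins a new block if $\Pi\ge2$ on it. Let $w$ be the product of $1+\kappa\xi_J$ over all selected $J$.

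Write $\mathbb E$ for the average over a starting interval. Since $\mathbb E\Pi=1$, new blocks occupy at most half of it. Hence $\sum_{J\subset J_0}|J|\le3k|J_0|$ for every $4$-adic $J_0$, where the sum is over selected $J$. Moreover,
\[
0<\mathbb E\,\Pi1_{\{\Pi<2\}}\le\sqrt2\,\mathbb E\,\Pi^{1/2}=\sqrt2\,e^{-c_0k},\qquad c_0=c_0(\kappa)>0 .
\]
So the product defining $w$ converges in $L^1_{loc}$. If $q\ge1+4e^{-c_0k}$, then $\mathbb E\,\Pi^q1_{\{\Pi\ge2\}}\ge2^{q-1}(1-\sqrt2e^{-c_0k})\ge1$, and
\begin{equation}\label{infinite}
\int_0^1w^q=\sum_{j\ge0}\big(\mathbb E\,\Pi^q1_{\{\Pi\ge2\}}\big)^j\,\mathbb E\,\Pi^q1_{\{\Pi<2\}}=\infty .
\end{equation}

Because $\xi_J$ vanishes on the outer quarters, the averages of $w$ over adjacent $4$-adic intervals of equal length have ratio $1+O(\kappa)$. Let $\varphi\ge0$ be a smooth even bump on $[-1,1]$ with integral $1$, and put $w_y=\varphi_y*w$. Let $S$ be the set of $(x,y)$ for which $w$ is not constant on $[x-y,x+y]$. Expanding $w$ in martingale differences below scale $y$, we find $|\psi_y*w|\lesssim_\psi\kappa w_y1_S$ for every smooth $\psi$ supported in $[-1,1]$ with integral $0$.

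Define $g=yw_y(x)$ and $h=\varphi_y*W$, where $W(x)=\int_0^xw$. The field $b=(-\partial_yh,\partial_xh)$ is divergence free. Both $b$ and $\nabla g$ equal $(0,w_y)+O(\kappa w_y1_S)$. So there is a symmetric $A_1$ with $A_1\nabla g=b$ and $|A_1-\mathrm{Id}|\lesssim\kappa1_S$.

For any fixed $C$, the points $(x,y)$ such that $w$ is not constant on $[x-Cy,x+Cy]$ lie in a union of cones of fixed aperture. These are an infinite cone over $0$ and cones of height $|J|$ over the endpoints of the quarters of the selected intervals $J$. The packing bound for these intervals gives $\|\mu\|_\C\lesssim k$, even with $r=\infty$.

The function $g$ is a time-independent solution of $L_1g=0$ that vanishes on the boundary. It has locally finite energy, because $|\nabla g|\approx w_y\lesssim1+y^{-C\kappa}$. Since $g/y\to w$ almost everywhere, \eqref{infinite} shows that $\Loc_q$ fails for $q\ge1+4e^{-c_0k}$. By Lemma \ref{loc}(a), so does $(R)^{L_1}_q$. It remains to take $k\approx M$.
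\qed

\end{document}
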